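\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[example]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\tors}{\mathrm{tors}}

\title{Finite differences and integer homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite differences of the $d$-invariants assign a \textit{width} to each torsion class in the first homology of a 3-manifold. In a connected sum of lens spaces, each nonzero class of width less than two singles out a summand. This gives a short proof of Miller Eismeier's theorem that integer homology cobordisms between such sums respect their summands, and that the sums remain distinct up to integer homology cobordism after adding an arbitrary 3-manifold.
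\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A smooth compact oriented 4-manifold $W$ with $\partial W = Y' - Y$ is an \emph{integer homology cobordism} if the inclusions of $Y$ and $Y'$ induce isomorphisms on integer homology. Composing one of these with the inverse of the other gives an isomorphism $W_*: H_1(Y) \to H_1(Y')$. Under connected sum, closed connected oriented 3-manifolds modulo this relation form a monoid $\widehat\Theta^3_\Z$. Only the homology spheres are invertible, so it is not clear when a common summand may be removed from an equation in this monoid.

This note gives a new proof of the following result of Miller Eismeier \cite[Theorem 1]{ME}. All coefficients are integral, and $\cong$ between manifolds denotes oriented diffeomorphism. A lens space is a manifold $L(p,q)$ with $0<q<p$ coprime, and $S^3$ is regarded as the empty connected sum.

\begin{theorem}\label{thm:main}
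Let $L = L_1 \# \cdots \# L_n$ and $L' = L'_1 \# \cdots \# L'_{n'}$, where the $L_i$ and $L'_j$ are lens spaces.
\begin{enumerate}[label=(\alph*)]
\item For every homology cobordism $W: L \to L'$ there is a bijection $\sigma$ between the two sets of summands with $W_*\big(H_1(L_i)\big) = H_1(L'_{\sigma(i)})$ and $L_i \cong L'_{\sigma(i)}$ for all $i$. In particular, $L \cong L'$.
\item If $L \# Y$ and $L' \# Y$ are homology cobordant for some closed oriented 3-manifold $Y$, then $L \cong L'$.
\end{enumerate}
\end{theorem}

Lens spaces of odd order were classified up to homology cobordism by Fintushel and Stern \cite{FS}. Proofs for all lens spaces via $d$-invariants appear in \cite{Nem,DW}, and the conclusion $L \cong L'$ in (a) follows from Greene's work on alternating links \cite{Greene}. The statement about $W_*$ and part (b) are due to \cite{ME}. The proof there takes the Fourier transform of the $d$-invariants, identifies it with Reidemeister torsion using \cite{Nem}, separates the summands by means of maximal subgroups on which the transform does not vanish, and finally classifies lens spaces by their torsion.

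We replace these steps with one estimate. For a torsion class $a \in H_1(Y)$, let $w(a)$ be the difference between the largest and smallest values of $d(\mathfrak s + a) - d(\mathfrak s)$. This \emph{width} is additive under connected sum, and it is at least $1$ on every nonzero class in a lens space. So a nonzero class of width less than $2$ in $L$ lies in a single summand. We show that it generates that summand, and that the largest \emph{second} difference of $d$ along the class determines the summand. This is part (a). For part (b) we record both numbers in a polynomial which is multiplicative under connected sum, and divide by the polynomial of $Y$. From Floer theory we need only the invariance and additivity of the $d$-invariants and the Ozsv\'ath--Szab\'o recursion.

Several ingredients come from earlier work. We follow \cite{ME} in using weighted torsors, and in using the twisted $d$-invariants of \cite{BG} to allow $b_1(Y)>0$. For rational homology spheres, $w(a)/2$ is the quantity in Ni and Wu's lower bound for rational genus \cite[Theorem 1.1]{NW}; for classes of order two it was applied to homology cobordisms in \cite{LRS}. The difference formula \eqref{eq:saw} is due to Lee and Lipshitz \cite[Corollary 5.2]{LL}. Doig and Wehrli \cite{DW} classified single lens spaces by commuting two differences and studying affine maps of $\Z/p$ which preserve an interval, and our proof of Proposition \ref{prop:lens}(ii) is a variant of their argument. What we add is the use of the width to separate summands, and of the polynomial to cancel $Y$.

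\section{Weighted torsors and finite differences}
A \textbf{weighted torsor} $(A,S,d)$ consists of a finite abelian group $A$, a nonempty set $S$ on which $A$ acts freely and transitively, and a function $d: S \to \Q$. An isomorphism is a group isomorphism together with an equivariant bijection preserving the functions. The \textbf{direct sum} of $(A,S,d)$ and $(A',S',d')$ is the torsor $(A \times A', S \times S')$ with the function $(s,s') \mapsto d(s) + d'(s')$.

For $a \in A$ and $f: S \to \Q$, write $\Delta_a f(s) = f(s+a) - f(s)$. These operators commute with one another, and the values of $\Delta_a f$ always sum to zero.

\begin{definition}
For $a \in A$, set
$$w(a) = \max \Delta_a d - \min \Delta_a d, \qquad m(a) = \max \Delta_a \Delta_a d.$$
We call $w(a)$ the \textbf{width} of $a$, and say that $a$ is \textbf{short} if $0 < w(a) < 2$. The \textbf{difference polynomial} of $(A,S,d)$ is
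$$P = \sum_{a \in A} x^{w(a)} y^{m(a)}.$$
\end{definition}

Isomorphisms preserve $w$, $m$ and $P$, and $w(0) = m(0) = 0$. We also have $w(-a) = w(a)$ and $m(-a) = m(a)$, because $\Delta_{-a} f(s) = -\Delta_a f(s-a)$.

The exponents of $P$ are rational, so $P$ lies in the ring $\bigcup_N \Z[x^{\pm 1/N}, y^{\pm 1/N}]$. This ring is an integral domain, and $P \ne 0$ because its coefficients sum to $|A|$.

\begin{lemma}\label{lemma:sum}
In a direct sum, $w(a,a') = w(a) + w(a')$ and $m(a,a') = m(a) + m(a')$. Hence the difference polynomial of a direct sum is the product of those of its summands.
\end{lemma}
\begin{proof}
The first and second differences along $(a,a')$ are
$$\Delta_a d(s) + \Delta_{a'} d'(s') \qquad \text{and} \qquad \Delta_a\Delta_a d(s) + \Delta_{a'}\Delta_{a'} d'(s').$$
Since $s$ and $s'$ vary independently, maxima add, and so do minima.
\end{proof}

\section{$d$-invariants of 3-manifolds}
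\subsection{Invariance and cancellation}
Let $Y$ be a closed connected oriented 3-manifold. The spin$^c$ structures on $Y$ with torsion first Chern class form a torsor over $H^2(Y)_\tors$, which we identify with $H_1(Y)_\tors$ by Poincar\'e duality. Behrens and Golla \cite[Definition 3.1]{BG} assign to each such structure a rational number $d(Y,\mathfrak s)$, the twisted $d$-invariant. For rational homology spheres it is the usual $d$-invariant of \cite{OS}. We use two of its properties.
\begin{itemize}
\item If $W: Y \to Y'$ is a rational homology cobordism and $\mathfrak t \in \Spinc(W)$ is torsion on both ends, then $d(Y,\mathfrak t|_Y) = d(Y',\mathfrak t|_{Y'})$ \cite[Corollary 4.2]{BG}.
\item For torsion $\mathfrak s$ and $\mathfrak s'$, we have $d(Y \# Y', \mathfrak s \# \mathfrak s') = d(Y,\mathfrak s) + d(Y',\mathfrak s')$ \cite[Proposition 3.7]{BG}.
\end{itemize}
Thus $Y$ has a weighted torsor, and connected sum corresponds to direct sum. We write $P_Y$ for the difference polynomial.

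\begin{lemma}\label{lemma:cob}
If $W: Y \to Y'$ is a homology cobordism, then $W_*: H_1(Y)_\tors \to H_1(Y')_\tors$ preserves $w$ and $m$. In particular, $P_Y = P_{Y'}$.
\end{lemma}
\begin{proof}
Restriction from $W$ to either end is an isomorphism on $H^2$. It is therefore an equivariant bijection on spin$^c$ structures, and matches the torsion ones. By the first property above, this gives an isomorphism between the weighted torsors of $Y$ and $Y'$. The underlying group isomorphism is $W_*$: for $\alpha \in H^2(W)$, a relative 2-cycle dual to $\alpha$ is a homology in $W$ between the duals of $\alpha|_Y$ and $\alpha|_{Y'}$.
\end{proof}

\begin{corollary}\label{cor:cancel}
For any $M$, $M'$ and $Y$, if $M \# Y$ is homology cobordant to $M' \# Y$, then $P_M = P_{M'}$.
\end{corollary}
\begin{proof}
Lemmas \ref{lemma:sum} and \ref{lemma:cob} give $P_M P_Y = P_{M'} P_Y$, and $P_Y$ is a nonzero element of an integral domain.
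\end{proof}

\subsection{Lens spaces}
Orient $L(p,q)$ as $p/q$ surgery on the unknot. Write $[i] \in \{0,\dots,p-1\}$ for the residue of $i$ modulo $p$, and let $q^* \in \{1, \dots, p-1\}$ be the inverse of $q$ modulo $p$. Exchanging the two Heegaard solid tori gives $L(p,q) \cong L(p,q^*)$.

By \cite[Proposition 4.8]{OS}, the torsor $\Spinc(L(p,q))$ may be identified with $\Z/p$, acting on itself by translation, in such a way that
$$d(L(p,q),i) = \frac{(2i+1-p-q)^2 - pq}{4pq} - d(L(q,r),j) \qquad \text{for } 0 \le i < p+q.$$
Here $r$ and $j$ are the residues of $p$ and $i$ modulo $q$, and $L(1,0) = S^3$. For $0 \le i < p$, subtract the formula for $i$ from the formula for $i+q$. The last terms cancel, leaving
\begin{equation}\label{eq:saw}
\Delta_q d(i) = \frac{2[i] + 1 - p}{p}.
\end{equation}
This is all we need to know about the $d$-invariants of lens spaces.

\begin{proposition}\label{prop:lens}
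In $H_1(L(p,q)) = \Z/p$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every nonzero class has width at least $1$.
\item The short classes are exactly $\pm 1$ and $\pm q$, and they have width $2 - 2/p$.
\item We have $m(\pm q) = 2q/p$ and $m(\pm 1) = 2q^*/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be a nonzero class. Replacing $a$ by $-a$ if necessary, we take it to be an integer with $1 \le a \le p/2$. Put
$$g = \tfrac p2 \big(\Delta_a d - \min \Delta_a d\big), \qquad I = \{p-a, \dots, p-1\},$$
so that $\min g = 0$ and $\max g = \frac p2 w(a)$. Since $\Delta_q$ commutes with $\Delta_a$, formula \eqref{eq:saw} gives
\begin{equation}\label{eq:step}
g(i+q) - g(i) = [i+a] - [i] = \begin{cases} a & [i] \notin I, \\ a - p & [i] \in I. \end{cases}
\end{equation}
A step of size $j$ in $\Z/p$ is the same as $jq^*$ steps of size $q$. So $g$ is integer-valued, and
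\begin{equation}\label{eq:cong}
g(i+j) - g(i) \equiv jaq^* \pmod p.
\end{equation}

(i) Since $g \ge 0$, equation \eqref{eq:step} shows that $g \ge p-a \ge p/2$ on $I$. Hence $w(a) \ge 1$.

(ii) Suppose $a$ is short and $a \ge 2$. Then $p - a \le g \le p-1$ on $I$. The $a-1$ differences $g(i+1) - g(i)$ between consecutive points of $I$ therefore have absolute value at most $a - 1 < p/2$. By \eqref{eq:cong} they are all congruent to $aq^*$, so they all equal one nonzero integer $k$. Their sum is $g(p-1) - g(p-a)$, so $(a-1)|k| \le a-1$. Thus $k = \pm 1$ and $a \equiv \pm q$.

Conversely, $w(\pm q) = 2 - 2/p$ by \eqref{eq:saw}. For $a = 1$, equation \eqref{eq:step} says that as we go around $\Z/p$ in steps of $q$, the function $g$ rises by $1$ at every step but one. So $\max g = p-1$ and $w(1) = 2 - 2/p$.

(iii) Let $a$ be short, and put $c = [a^2q^*]$. Then $c = q$ if $a \equiv \pm q$, and $c = q^*$ if $a = 1$. The values of $\Delta_a g$ lie strictly between $-p$ and $p$, so by \eqref{eq:cong} each is $c$ or $c-p$. They sum to zero, so $c$ occurs. Hence $\frac p2 m(a) = \max \Delta_a g = c$.
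\end{proof}

Since $L(p,q) \cong L(p,q^*)$, parts (ii) and (iii) have the following consequence.
\begin{enumerate}[label=($*$)]
\item \emph{A short class $a$ in a lens space generates its first homology. If $m(a) = 2q/p$, with $q/p$ in lowest terms, then the lens space is oriented diffeomorphic to $L(p,q)$.}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:sum} and Proposition \ref{prop:lens}(i), a class in $H_1(L) = \bigoplus H_1(L_i)$ with two nonzero components has width at least $2$. So the short classes of $L$ are precisely the short classes of its summands, with the same values of $w$ and $m$. The same holds for $L'$.

(a) Write $L_i = L(p_i,q_i)$, and choose a short class $a_i \in H_1(L_i)$ with $m(a_i) = 2q_i/p_i$. By Lemma \ref{lemma:cob}, $W_* a_i$ is short and has the same value of $m$. It therefore lies in a single summand $H_1(L'_{\sigma(i)})$. By ($*$), $W_*$ carries $H_1(L_i)$ onto this summand, and $L'_{\sigma(i)} \cong L_i$. Since $W_*$ is an isomorphism and all the summands are nonzero groups, $\sigma$ is a bijection.

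(b) Corollary \ref{cor:cancel} gives $P_L = P_{L'}$. Fix a lens space $L(p,q)$ and consider the coefficient of $x^{2-2/p}y^{2q/p}$. This counts certain short classes, so its value in $P_L$ is the sum of its values in the $P_{L_i}$. Its value $\kappa$ in $P_{L(p,q)}$ is positive by Proposition \ref{prop:lens}, and by ($*$) it vanishes for every lens space not oriented diffeomorphic to $L(p,q)$. So the coefficient in $P_L$ is
$$\kappa \cdot \big|\{ i : L_i \cong L(p,q) \}\big|,$$
and likewise for $L'$. Every oriented lens space thus occurs equally often in $L$ and in $L'$, and $L \cong L'$.
\end{proof}

\begin{example}
The $d$-invariants of $L(5,1)$ and $L(5,2)$ are $\frac15(5,1,-1,-1,1)$ and $\frac15(2,2,-2,0,-2)$, which give
$$P_{L(5,1)} = 1 + 2x^{8/5}y^{2/5} + 2x^{12/5}y^{8/5}, \qquad P_{L(5,2)} = 1 + 2x^{8/5}y^{4/5} + 2x^{8/5}y^{6/5}.$$
\end{example}

\begin{remark}
Beyond Theorem \ref{thm:main}, \cite{ME} constructs homomorphisms $\widehat\Theta^3_\Z \to \mathbb N$ equal to $1$ on $L(p,q)$ and $0$ on all other lens spaces. The proof above does not need these, but the width also produces such homomorphisms.

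In any weighted torsor $w$ is subadditive, because $\Delta_{a+b}d(s) = \Delta_a d(s+b) + \Delta_b d(s)$. The elements of width zero are those whose translations preserve $d$. They form a subgroup $Z$, and $w$ and $m$ descend to $A/Z$; this quotient commutes with direct sums. Call a nonzero $a \in A/Z$ an \emph{atom} if it is not a sum $b+c$ of nonzero elements with $w(a) = w(b) + w(c)$.

The atoms of a direct sum are those of its summands. Indeed, the widths add in $(a,a') = (a,0) + (0,a')$, and if they add in $(a,0) = (b,b') + (c,-b')$, then subadditivity forces $b' = 0$. So the number of cyclic subgroups of $A/Z$ generated by an atom with $(w,m) = (2-2/p,\, 2q/p)$ is additive. In a lens space, Proposition \ref{prop:lens}(i) shows that $Z = 0$ and that short classes are atoms. By ($*$), this count takes the required values.
\end{remark}

\section{Questions}
Corollary \ref{cor:cancel} holds for all 3-manifolds, so the analogue of Theorem \ref{thm:main}(b) holds for any family whose members are distinguished by their difference polynomials. In view of \cite{Greene}, there is a natural family to try.

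\begin{question}
Does $P_Y$ determine $Y$ among the branched double covers of non-split alternating links?
\end{question}

One may also ask how far short classes are special to lens spaces.

\begin{question}
If an $L$-space has a short class, must it have a lens space summand?
\end{question}

\begin{thebibliography}{Nem05}

\bibitem[BG18]{BG}
S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. \textbf{9} (2018), 1--37.

\bibitem[DW15]{DW}
M.~Doig and S.~Wehrli, \emph{A combinatorial proof of the homology cobordism classification of lens spaces}, arXiv:1505.06970 (2015).

\bibitem[FS87]{FS}
R.~Fintushel and R.~Stern, \emph{Rational homology cobordisms of spherical space forms}, Topology \textbf{26} (1987), 385--393.

\bibitem[Gre13]{Greene}
J.~E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750.

\bibitem[LL08]{LL}
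D.~A. Lee and R.~Lipshitz, \emph{Covering spaces and $\mathbb Q$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 33--59.

\bibitem[LRS15]{LRS}
A.~S. Levine, D.~Ruberman and S.~Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem[ME24]{ME}
M.~Miller Eismeier, \emph{Fourier transforms and integer homology cobordism}, Algebr. Geom. Topol. \textbf{24} (2024), 4085--4101.

\bibitem[N\'em05]{Nem}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[NW14]{NW}
Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

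\end{thebibliography}
\end{document}
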